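# Tight Revenue and Liquid Welfare Bounds for Truthful Secretaries with Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eden, Feldman and Vardi study online multi-unit auctions in which bidders arrive in random order and have private values, budgets, arrival times and departure times. In large markets, their truthful mechanisms approximate the optimal revenue within a factor of 16 for divisible items and 32 for indivisible items. We improve both factors to $e/(e-1)\approx1.582$ and prove that this is optimal, even offline. The best offline factor we know of was 2. For liquid welfare, we show that the optimal large-market factor is $4/3$. For arbitrary markets, we improve the factor from 2443 to $4e/3<3.63$.

## 1. Model and results

### 1.1 Model

We use the model of Eden, Feldman and Vardi [1], which extends that of Hajiaghayi, Kleinberg and Parkes [2].

A seller has $m$ identical items and knows the number $n$ of bidders. An adversary chooses $n$ time frames $[a,d]$ and $n$ pairs $(v_i,b_i)$, each consisting of a positive per-item value and a positive budget. Pairs are matched to frames uniformly at random. As in [1], there are no ties between the arrival times of different bidders.

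A bidder who receives quantity $x$ within her true time frame and pays $p$ has utility $v_ix-p$ if $p\le b_i$, and $-\infty$ otherwise. She reports her type at her reported arrival time. She may misreport all four parameters, in either direction.

A mechanism may never exceed the supply. We call it *truthful* if, for all reports of the others, a bidder's true report maximizes her expected utility and makes it nonnegative. This expectation is over the mechanism's private coins only. A mechanism is *universally truthful* if the same holds for every outcome of the coins. Performance guarantees are in expectation over both the coins and the matching.

Unless stated otherwise, we rescale values so that the supply is 1. Define

$$Q(p)=\sum_{i:\,v_i\ge p}b_i,\qquad F=\max_{p>0}\min\{Q(p),p\},\qquad W=\max_{x\ge0,\ \sum x_i\le1}\ \sum_i\min\{v_ix_i,b_i\}.$$

Here $F$ is the optimal single-price revenue, called $OPT$ in [1]. The sum $\sum_i\min\{v_ix_i,b_i\}$ is the *liquid welfare* of $x$ [3]. Its maximum $W$ is also the optimal revenue of an omniscient seller who uses individual prices, called $OPT^*$ in [1]. Clearly $F\le W$.

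As in [1], put $\varepsilon=b_{\max}/F$, where $b_{\max}=\max_i b_i$. The *large-market limit* is $\varepsilon\to0$.

### 1.2 Previous results

**Online.** The main theorem of [1] gives revenue $W/16$ for divisible items and $W/32$ for indivisible items as $\varepsilon\to0$. The same paper obtains liquid welfare $W/2443$ for divisible items in arbitrary markets. These constants are from the arXiv version. The journal version also gives a constant factor for liquid welfare with non-additive valuations, which we do not treat.

**Offline revenue.** Borgs et al. [4] obtain $(1-o(1))F$ in large markets, and Abrams [5] shows that $W\le2F$. Together these give the factor 2 against $W$.

**Offline liquid welfare.** Lu and Xiao [6] obtain the factor 34 with private budgets and $(1+\sqrt5)/2$ with public budgets. Dobzinski and Paes Leme [3] prove a lower bound of $4/3$.

We know of no better bounds for these problems.

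### 1.3 New results

**Theorem 1 (revenue).** For every $\delta\in(0,1)$, and for both divisible and indivisible items, there is a truthful online mechanism such that on every instance

$$\mathbb E[\text{revenue}]\ \ge\ \Big(1-3\delta-\frac{9\sqrt\varepsilon}{\delta}\Big)\cdot\max\Big\{F,\ \Big(1-\frac1e\Big)W\Big\}.$$

For divisible items it is universally truthful.

Given a bound $\varepsilon\le\varepsilon_0<1$, the choice $\delta=\varepsilon_0^{1/4}$ makes the first factor at least $1-12\varepsilon_0^{1/4}$. Without such a bound, a small fixed $\delta$ gives a limiting ratio as close to $e/(e-1)$ as desired.

**Theorem 2 (liquid welfare).** For divisible items:

- **(a)** For every $\delta\in(0,1)$, there is a truthful online mechanism with expected liquid welfare at least $(3/4-8\delta-12\sqrt\varepsilon/\delta)\,W$.
- **(b)** There is a truthful online mechanism with expected liquid welfare at least $\frac{3}{4e}W$ on every instance.
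- **(c)** There is a truthful offline mechanism with liquid welfare at least $\frac34W$ on every instance. If budgets are public, it can be made deterministic.

**Theorem 3 (optimality).** Fix $\varepsilon_0,\eta>0$. On the class of instances with $\varepsilon\le\varepsilon_0$, no truthful mechanism guarantees

- **(a)** expected revenue $(1-1/e+\eta)W$, or
- **(b)** expected liquid welfare $(3/4+\eta)W$.

This holds even offline, with equal and publicly known budgets.

The table lists approximation factors for private budgets. Its first three rows are large-market limits.

| Objective | Previous, online | Previous, offline | New, online | Lower bound |
|---|---|---|---|---|
| Revenue against $W$ | 16 (32 indivisible) | 2 | $e/(e-1)$ | $e/(e-1)$ |
| Revenue against $F$ | 8 (16 indivisible) | 1 | 1 | – |
| Liquid welfare, large market | 16 (via revenue) | 2 (via revenue) | $4/3$ | $4/3$ |
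| Liquid welfare, any market | 2443 | 34 | $4e/3$ | $e$ |

Theorem 2(c) also closes the offline gaps left by [3, 6]. The bound $e$ in the last row follows from known results (Section 6), and the gap in that row remains open.

### 1.4 Ideas and credit

The main obstacle in [1] is that early bidders influence prices and may prefer to arrive later. We let a small random group of bidders, who never buy, determine both the prices and the time at which selling begins. No buyer can influence either, so arriving later only leaves her less stock. This builds on random sampling [4, 7] and on serving waiting bidders at the end of a learning phase [1, 2].

To beat the factor 2, we randomize between two prices. One can view the seller as spending her supply to procure money, at a cost of $1/v_i$ per dollar. This parallels budget-feasible procurement, where Anari, Goel and Nikzad [8] proved a tight large-market bound of $1-1/e$. Our hard distribution is adapted from theirs. Lotteries over prices appear in that literature in [9, 10].

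For liquid welfare, we clear the market using one third of each budget. Lu and Xiao [6] also discount budgets, within a different allocation rule.

## 2. Three tools for truthfulness

An *offer* maps a reported pair $(v,b)$ to a quantity and a nonnegative, possibly random, payment. It is *truthful* if reporting the true pair maximizes expected utility and makes it nonnegative.

**Lemma 4 (timing).** Fix a bidder and the reports of the others. Suppose there are a time $T\ge-\infty$ and truthful offers $(M_t)_{t\ge T}$, all independent of her report, such that:

1. If she reports the frame $[\hat a,\hat d]$, she is served by $M_t$ at time $t=\max\{\hat a,T\}$, provided that $t\le\hat d$. Otherwise she gets and pays nothing.
2. For each $(v,b)$, her truthful utility $u_t$ from $M_t$ is nonincreasing in $t$.

Then reporting her whole type truthfully is optimal and gives nonnegative expected utility.

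*Proof.* Let $[a,d]$ be her true frame and put $t_0=\max\{a,T\}$. The true report gives nonnegative utility. Any report with positive utility must lead to service at some $t\in[a,d]$ with $t\ge T$. Then $t_0\le t\le d$. That report gives at most $u_t\le u_{t_0}$, and the true report gives $u_{t_0}$. ∎

The next lemma uses the payment lottery of Bhattacharya, Conitzer, Munagala and Xia [11]. It relies on budgets being hard constraints, and we need it only for Theorem 2.

**Lemma 5 (budget lottery).** Let $x(v,b)\in[0,1]$ be nondecreasing in both arguments, and let

$$\pi(v,b)=\int_0^v\big(x(v,b)-x(t,b)\big)\,dt$$

be its Myerson payment. Suppose that $\pi\le b$, and that $\pi>0$ whenever $x>0$. Consider the offer that delivers $x(v,b)$, charges $b$ with probability $\pi(v,b)/b$, and otherwise charges nothing. This offer is truthful, with utility $\int_0^vx(t,b)\,dt$.

*Proof.* A report with $\hat b>b$ either gets and pays nothing, or exceeds the true budget with positive probability. A report with $\hat b\le b$ gives expected utility

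$$(v-\hat v)\,x(\hat v,\hat b)+\int_0^{\hat v}x(t,\hat b)\,dt\ \le\ \int_0^vx(t,\hat b)\,dt\ \le\ \int_0^vx(t,b)\,dt,$$

with equality for the true report. ∎

For indivisible items, [1] sells independent lottery tickets and loses a factor of 2. Systematic sampling [12] correlates the lotteries online and loses nothing.

**Lemma 6 (rounding).** Any truthful online mechanism for $m$ divisible items yields a truthful online mechanism for $m$ indivisible items with the same payments.

*Proof.* Draw a private $U$ uniformly from $[0,1)$ and simulate the divisible mechanism. Let $c_j$ be the total number of items in its first $j$ deliveries, with $c_0=0$. Replace the $j$-th delivery by $\lfloor c_j+U\rfloor-\lfloor c_{j-1}+U\rfloor$ items, keeping its time and payment.

The first $j$ deliveries now total $\lfloor c_j+U\rfloor\le m$. Since $\mathbb E\lfloor c+U\rfloor=c$, every report has the same expected utility as before. ∎

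From now on, items are divisible.

## 3. The observer scheme

Fix $\delta\in(0,1)$.

1. In advance, mark each bidder independently as an *observer* with probability $\delta$. The others are *buyers*. Give each bidder an independent random priority.
2. Let $o$ be the number of observers, and draw $K\sim\mathrm{Bin}(o,\delta)$. Let $S$ be the first $K$ observers to report. Let $T$ be the time at which the last of them reports, with $T=-\infty$ if $K=0$.
3. Observers get and pay nothing. At time $T$, choose a selling rule using only the reports of $S$. If $S=\emptyset$, sell nothing.
4. Serve each buyer at time $\max\{\hat a,T\}$, unless this is after her reported departure. Serve those waiting at time $T$ in priority order.

If bidders have no names in advance, the $n$ sets of coins can be drawn beforehand and handed out on arrival. This does not change the outcome distribution for any profile of reports.

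**Lemma 7.** Suppose that each buyer is served by a truthful offer that depends only on the reports of $S$, her own coins and the remaining stock. Suppose also that her utility from it is nondecreasing in that stock. Then the scheme is truthful. If the offers use no payment lotteries, it is universally truthful.

*Proof.* Fix all coins except payment lotteries, and fix the reports of the others. An observer has utility 0 whatever she reports. A buyer's report does not affect $T$, the reports of $S$, or the purchases of anyone served before her. The stock she finds is therefore a nonincreasing function of her service time alone. Apply Lemma 4. ∎

For the performance analysis, all reports are true, and "bidder $i$" means the pair $(v_i,b_i)$. Let $B$ be the set of buyers who arrive after $T$. Each of them is served on arrival. Put

$$\hat Q(p)=\frac1{\delta^2}\sum_{i\in S:\,v_i\ge p}b_i,\qquad \Delta=\sup_{p>0}\frac{|\hat Q(p)-Q(p)|}{Q(p)+F}.$$

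**Lemma 8.**

1. $\mathbb E\Delta\le2\sqrt\varepsilon/\delta$.
2. There is $\gamma=\gamma(S)\in[0,1]$ with $\mathbb E\gamma\le2\delta$ such that $\Pr[i\in B\mid S]\ge1-\gamma$ for all $i\notin S$.

*Proof.* Given the observers, $S$ is a uniformly random subset of them with size distributed as $\mathrm{Bin}(o,\delta)$. So each bidder, independently, is in $S$ with probability $\delta^2$, is an observer outside $S$ with probability $\delta-\delta^2$, and is otherwise a buyer.

(1) We use the Hájek–Rényi inequality [13]: if $X_1,\dots,X_n$ are independent with mean zero and $0<c_1\le\dots\le c_n$, then

$$\Pr\Big[\max_k\frac{|X_1+\dots+X_k|}{c_k}\ge t\Big]\le\frac1{t^2}\sum_k\frac{\operatorname{Var}X_k}{c_k^2}.$$

Sort the bidders by decreasing value. Take $X_k=b_k(\mathbf 1[k\in S]/\delta^2-1)$ and $c_k=F+b_1+\dots+b_k$. Then

$$\sum_k\frac{\operatorname{Var}X_k}{c_k^2}\le\frac{b_{\max}}{\delta^2}\sum_k\frac{b_k}{c_k^2}\le\frac{b_{\max}}{\delta^2}\int_F^\infty\frac{dy}{y^2}=\frac{\varepsilon}{\delta^2}.$$

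Hence $\mathbb E\Delta\le\int_0^\infty\min\{1,\varepsilon/(\delta t)^2\}\,dt=2\sqrt\varepsilon/\delta$.

(2) Given $S$, a bidder outside $S$ is an observer with probability $(\delta-\delta^2)/(1-\delta^2)\le\delta$.

Now condition on the set of observers, their relative order and $K$. These determine $S$. A fixed buyer is equally likely to arrive in each of the $o+1$ gaps formed by the observers, so she arrives before $T$ with probability $K/(o+1)$.

Thus $\gamma=\min\{1,\ \delta+\mathbb E[K/(o+1)\mid S]\}$ works. Since $\mathbb E[K\mid o]=\delta o$, we have $\mathbb E\gamma\le2\delta$. ∎

## 4. Revenue: proof of Theorem 1

### 4.1 Two prices suffice

A *plan* $P$ has two counters $j=1,2$. Counter $j$ has a price $p_j>0$, a routing probability $g_j\ge0$ and a stock $z_j\ge0$. We require $g_1+g_2\le1$ and $z_1+z_2\le1$. Define

$$V_Q(P)=\sum_{j=1}^2\min\{g_jQ(p_j),\,p_jz_j\},\qquad R=\max_PV_Q(P).$$

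**Lemma 9.** An optimal plan exists and can be computed in polynomial time. Moreover, $R\ge\max\{F,(1-1/e)W\}$.

*Proof.* Consider the following linear program, where $p$ ranges over the bidders' distinct values:

$$\max\sum_pg_pQ(p)\quad\text{subject to}\quad\sum_pg_p\le1,\quad\sum_pg_p\frac{Q(p)}p\le1,\quad g\ge0.$$

A basic optimal solution has at most two positive coordinates. With stocks $g_pQ(p)/p$, it gives a plan of the same value.

Conversely, take any plan and discard counters with $Q(p_j)=0$. Lower each $g_j$, if necessary, until $g_jQ(p_j)\le p_jz_j$. Then round $p_j$ up to the nearest bidder value, which leaves $Q(p_j)$ unchanged. The result is a feasible solution of the same value. So $R$ is the value of the program.

A plan with one counter shows that $R\ge F$.

By duality, $R=\alpha+\beta$ for some $\alpha,\beta\ge0$ satisfying

$$\frac\beta{v_i}\ge1-\frac\alpha{Q(v_i)}\quad\text{for all }i.$$

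Take an allocation $x$ that attains $W$ and has $v_ix_i\le b_i$ for all $i$. Sort the bidders by decreasing value and put $Y_i=\sum_{k\le i}v_kx_k$. Then $Y_n=W$ and $Y_i\le Q(v_i)$. Therefore $\beta/v_i\ge(1-\alpha/y)^+$ for all $y\in(Y_{i-1},Y_i]$, and

$$\beta\ \ge\ \beta\sum_ix_i\ =\ \sum_i\frac\beta{v_i}(Y_i-Y_{i-1})\ \ge\ \int_0^W\Big(1-\frac\alpha y\Big)^+dy.$$

If $\alpha=0$ or $\alpha\ge W$, it follows that $R\ge W$. Otherwise,

$$R=\alpha+\beta\ \ge\ W-\alpha\ln(W/\alpha)\ \ge\ W-W/e.\qquad∎$$

### 4.2 The mechanism

Run the observer scheme with the following selling rule.

> Compute a plan $\hat P=(p_j,g_j,z_j)_{j=1,2}$ that maximizes $V_{\hat Q}$. Send each buyer to counter $j$ with probability $g_j$, and to neither counter with the remaining probability. If her reported value is at least $p_j$, sell her as much as her reported budget and the remaining stock of that counter allow, at unit price $p_j$.

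The routing uses an independent uniform number drawn in advance for each bidder.

A posted price $p$ with remaining stock $r$ is a truthful offer. Its utility $(v-p)^+\min\{b/p,r\}$ is nondecreasing in $r$. By Lemma 7, the mechanism is universally truthful. It is feasible because $z_1+z_2\le1$.

### 4.3 Its revenue

Let $Q'=Q-\delta^2\hat Q$, which is the function $Q$ restricted to bidders outside $S$. Put $V'=V_{Q'}(\hat P)$. Then $0\le V'\le R$.

**Step 1: the learned plan is nearly optimal.** We claim that

$$V'\ge(1-4\Delta-\delta^2)R.\tag{1}$$

We may assume that $4\Delta+\delta^2\le1$. Because $g_1+g_2\le1$, the following holds for every plan $P$, all $\theta\in[0,1]$ and $c\ge0$, and all nonnegative functions $Q_1,Q_2$:

$$Q_1\ge\theta Q_2-c\ \text{ pointwise}\quad\Longrightarrow\quad V_{Q_1}(P)\ge\theta V_{Q_2}(P)-c.$$

Since $F\le R$, we have $\hat Q\ge(1-\Delta)Q-\Delta R$. Applying the implication to an optimal plan for $Q$ gives $V_{\hat Q}(\hat P)\ge(1-2\Delta)R$.

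Also $Q\ge(\hat Q-\Delta R)/(1+\Delta)\ge(1-\Delta)\hat Q-\Delta R$, so $Q'\ge(1-\Delta-\delta^2)\hat Q-\Delta R$. Therefore

$$V'\ge(1-\Delta-\delta^2)(1-2\Delta)R-\Delta R,$$

which implies (1).

**Step 2: random routing loses little.** Condition on $S$. Let $M_j$ be the total budget of the bidders outside $S$ who have value at least $p_j$ and whose routing number points to counter $j$. Its mean is $\mu_j=g_jQ'(p_j)$, and its variance is at most $b_{\max}\mu_j$. Hence

$$\mathbb E[\min\{M_j,\mu_j\}\mid S]=\mu_j-\tfrac12\mathbb E\big[|M_j-\mu_j|\ \big|\ S\big]\ge\mu_j-\tfrac12\sqrt{b_{\max}\mu_j}.$$

Let $w_j=\min\{\mu_j,p_jz_j\}$, so that $w_1+w_2=V'$. If $\mu_j>0$, then $\min\{M_j,p_jz_j\}\ge(w_j/\mu_j)\min\{M_j,\mu_j\}$. Using $w_j\le\mu_j$, $w_j\le R$ and $b_{\max}\le\varepsilon R$, we obtain

$$\mathbb E[\min\{M_j,p_jz_j\}\mid S]\ \ge\ w_j-\tfrac12\sqrt{b_{\max}w_j}\ \ge\ w_j-\tfrac12\sqrt\varepsilon R.\tag{2}$$

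If $\mu_j=0$, then (2) is trivial.

**Step 3: unserved bidders cost little.** Let $M_j^B$ be the part of $M_j$ contributed by $B$. Counter $j$ either sells out or exhausts the budget of every buyer counted in $M_j^B$. Its revenue is therefore at least

$$\min\{M_j^B,p_jz_j\}\ \ge\ \frac{M_j^B}{M_j}\min\{M_j,p_jz_j\},$$

where the right side is read as 0 if $M_j=0$.

The routing numbers are independent of $(S,B)$. So, given $S$ and these numbers, Lemma 8 shows that $M_j^B$ has mean at least $(1-\gamma)M_j$. Together with (2) and $V'\le R$, this gives

$$\mathbb E[\text{revenue}\mid S]\ \ge\ (1-\gamma)(V'-\sqrt\varepsilon R)\ \ge\ V'-(\gamma+\sqrt\varepsilon)R.$$

Now apply (1) and Lemma 8:

$$\mathbb E[\text{revenue}]\ \ge\ \Big(1-\frac{8\sqrt\varepsilon}\delta-\delta^2-2\delta-\sqrt\varepsilon\Big)R\ \ge\ \Big(1-3\delta-\frac{9\sqrt\varepsilon}\delta\Big)R.$$

Lemma 9 completes the proof for divisible items. Lemma 6 extends it to indivisible items. ∎

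## 5. Liquid welfare: proof of Theorem 2

For $\lambda>0$, define

$$q_i(\lambda)=\frac{b_i}{3\lambda}\,\varphi\Big(\frac{v_i}\lambda\Big),\qquad\varphi(u)=\min\{1,(4u-3)^+\},\qquad\ell_i(\lambda)=\min\{v_iq_i(\lambda),b_i\}.$$

Thus $q_i$ is 0 for $v_i\le3\lambda/4$, equals $b_i/(3\lambda)$ for $v_i\ge\lambda$, and is linear in between. Write $W(A)$ for the optimal liquid welfare of a set $A$ of bidders.

**Lemma 10.** For every $\lambda>0$ and every $i$, we have $\ell_i\le3\lambda q_i$. For every set $A$,

$$\sum_{i\in A}\ell_i\ \ge\ \frac34\Big(W(A)-\lambda+\lambda\sum_{i\in A}q_i\Big).\tag{3}$$

*Proof.* We first show that

$$\tfrac34\big(\lambda q_i+b_i(1-\lambda/v_i)^+\big)\ \le\ \ell_i\ \le\ 3\lambda q_i.\tag{4}$$

Put $u=v_i/\lambda$.

- If $u\le3/4$, all three expressions are zero.
- If $3/4<u<1$, then $v_iq_i\le b_i/3$. So $\ell_i=v_iq_i$, which lies between $\frac34\lambda q_i$ and $\lambda q_i$.
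- If $u\ge1$, dividing (4) by $b_i$ gives $1-\frac3{4u}\le\min\{\frac u3,1\}\le1$. This holds because $\frac u3+\frac3{4u}\ge1$ by the AM–GM inequality.

Next, for every $x\ge0$ we have $\min\{v_ix,b_i\}\le\lambda x+b_i(1-\lambda/v_i)^+$. Hence $W(A)\le\lambda+\sum_{i\in A}b_i(1-\lambda/v_i)^+$. Summing (4) over $A$ now gives (3). ∎

### 5.1 Offline: part (c)

Let $A$ be a nonempty set of bidders. The function $\sum_{i\in A}q_i(\lambda)$ is continuous, and it is strictly decreasing wherever it is positive. It tends to infinity as $\lambda\to0$ and vanishes for large $\lambda$. So it equals 1 at a unique point $\lambda(A)$.

Allocate $x_i(A)=q_i(\lambda(A))$. By (3),

$$\sum_{i\in A}x_i(A)=1,\qquad\sum_{i\in A}\min\{v_ix_i(A),b_i\}\ge\tfrac34W(A).\tag{5}$$

**Lemma 11.** The quantity $x_i(A)$ does not increase when bidders are added to $A$. If $|A|\ge2$, then $x_i(A)$, as a function of $(v_i,b_i)$, satisfies the hypotheses of Lemma 5.

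*Proof.* Adding a bidder weakly raises $\lambda(A)$, and so weakly lowers $x_i(A)$.

Raising $v_i$ or $b_i$ also weakly raises $\lambda(A)$. This weakly lowers every other bidder's quantity. The quantities sum to 1, so $x_i(A)$ weakly rises.

If $v_i>\lambda(A)$, lowering the reported value to any point of $[\lambda(A),v_i]$ changes neither $\lambda(A)$ nor $x_i(A)$. In all cases, therefore, the Myerson payment is at most $\min\{v_i,\lambda(A)\}\,x_i(A)\le b_i/3$.

Finally, $\lambda(A)\ge\lambda(A\setminus\{i\})>0$ whatever $i$ reports. So she gets nothing at values below $\frac34\lambda(A\setminus\{i\})$. Her Myerson payment is thus positive whenever her quantity is. ∎

If $|A|=1$, the bidder gets everything for free, which is also a truthful offer. Part (c) now follows from (5) and Lemma 5, with $A$ the set of all bidders. If budgets are public, charge the Myerson payment deterministically. ∎

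### 5.2 Online, arbitrary markets: part (b)

We use the threshold $n/e$ as in [2]. We also recompute an offline solution at each arrival, as in Kesselheim et al. [14].

Let $k=\lceil n/e\rceil$, and let $A_j$ be the set of the first $j$ bidders to report.

> At the $k$-th arrival, give $x_i(A_k)$ to each $i\in A_k$ whose reported frame contains the current time. Let $r_k$ be the remaining supply.
>
> For $j>k$, when the $j$-th bidder $i$ arrives, give her $r_{j-1}x_i(A_j)$. This leaves $r_j=r_{j-1}(1-x_i(A_j))$.
>
> Charge each served bidder as in Lemma 5.

The mechanism is clearly feasible.

**Truthfulness.** Fix a bidder $i$ and the reports of the others. Let $O_j$ be the first $j$ other bidders. Let $T$ be the arrival time of the $(k-1)$-st of them, with $T=-\infty$ if $k=1$. Bidder $i$'s service time is $\max\{\hat a,T\}$.

If fewer than $k$ others precede her, her allocation rule is $x_i(O_{k-1}\cup\{i\})$. If exactly $j\ge k$ others precede her, it is $r_jx_i(O_j\cup\{i\})$, where $r_j\le1$ depends only on the reports of $O_j$.

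Scaling by a constant in $[0,1]$ preserves the hypotheses of Lemma 5, so each of these rules gives a truthful offer. As her service time increases, the set grows and the scale factor weakly decreases. By Lemma 11, her allocation rule weakly decreases pointwise, and so does her utility $\int_0^vx(t,b)\,dt$. Lemma 4 applies.

**Welfare.** Let $h$ be the number of frames, among the first $k$, that contain the $k$-th arrival time. This number depends only on the frames, and $1\le h\le k$. We claim that

$$\mathbb E[r_j\mid A_j]=\frac{k-h}j\qquad(k\le j\le n).\tag{6}$$

Given the set $A_j$, its order is uniformly random. For $j=k$, each member is present with probability $h/k$, so (6) follows from $\sum_ix_i(A_k)=1$. For $j>k$, condition also on which member arrives last. The order of the others is still uniform, so by induction

$$\mathbb E[r_j\mid A_j]=\frac1j\sum_{i\in A_j}\frac{k-h}{j-1}\big(1-x_i(A_j)\big)=\frac{k-h}j.$$

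Restricting an optimal allocation to $A_j$ shows that $\mathbb EW(A_j)\ge jW/n$. By (5), the first $k$ bidders therefore contribute expected liquid welfare at least

$$\frac hk\cdot\frac34\,\mathbb EW(A_k)\ \ge\ h\cdot\frac{3W}{4n}.$$

For $j>k$, use $\min\{vrx,b\}\ge r\min\{vx,b\}$ for $r\in[0,1]$. With the same conditioning, (5) and (6) show that the $j$-th bidder contributes at least

$$\frac{k-h}{j-1}\cdot\frac1j\cdot\frac34\,\mathbb EW(A_j)\ \ge\ \frac{k-h}{j-1}\cdot\frac{3W}{4n}.$$

The total is at least

$$\frac{3W}{4n}\Big(h+(k-h)\ln\frac nk\Big).$$

Since $\ln(n/k)\le1$, the bracket is smallest at $h=1$. Put $y=n/e$, so that $k-1<y\le k$. Then $\ln(n/k)=1-\ln(k/y)\ge1-(k-y)/y$, and

$$1+(k-1)\ln\frac nk\ \ge\ k-\frac{k-1}y(k-y)\ \ge\ y.$$

The expected liquid welfare is thus at least $3W/(4e)$. ∎

### 5.3 Online, large markets: part (a)

Run the observer scheme with the following selling rule.

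> Choose $\lambda$ so that $\sum_{i\in S}q_i(\lambda)=\delta^2$. When buyer $i$ is served and the remaining supply is $r$, give her $x=\min\{r,q_i(\lambda)\}$. Charge her as in Lemma 5.

The quantity $x$ is nondecreasing in $v_i$, $b_i$ and $r$. It vanishes for $v_i\le3\lambda/4$ and is constant in $v_i$ for $v_i\ge\lambda$. Hence $\frac34\lambda x\le\pi\le\lambda x\le b_i/3$. Lemmas 5 and 7 give truthfulness.

We now show that

$$\mathbb E[\text{liquid welfare}\mid S]\ \ge\ \big(\tfrac34(1-\gamma)-6\delta^2-6\Delta\big)W.\tag{7}$$

We may assume that $\Delta\le1/6$, since otherwise the right side is negative. This excludes $S=\emptyset$, for which $\Delta\ge1/2$ because $\sum_ib_i\ge F$.

Let $D$ and $\hat D$ be the averages of $Q$ and $\hat Q$ over the interval $[3\lambda/4,\lambda]$. The value $\varphi(v/\lambda)$ is the fraction of this interval that lies below $v$. Therefore

$$\sum_{i=1}^nq_i=\frac D{3\lambda},\qquad\hat D=3\lambda,\qquad|D-\hat D|\le\Delta(D+W).$$

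The single price $3\lambda/4$ shows that $W\ge F\ge\min\{D,\hat D/4\}$. So $D\le W$ or $\hat D\le4W$. In the second case, $\frac56D\le\hat D+\frac16W$ gives $D\le5W$. In both cases,

$$|D-\hat D|\le6\Delta W\qquad\text{and}\qquad\hat D\le6W.$$

By Lemma 10, $\sum_{i=1}^n\ell_i\ge\frac34W-\frac14(\hat D-D)$ and $\sum_{i\in S}\ell_i\le3\lambda\delta^2\le6\delta^2W$. Lemma 8 then gives

$$\mathbb E\Big[\sum_{i\in B}\ell_i\ \Big|\ S\Big]\ \ge\ \tfrac34(1-\gamma)W-\tfrac14(\hat D-D)^+-6\delta^2W.\tag{8}$$

It remains to account for the supply running out. A buyer who receives $x\le q_i$, with $q_i>0$, contributes at least

$$\frac x{q_i}\,\ell_i\ \ge\ \ell_i-3\lambda(q_i-x).$$

The total shortfall over all served buyers is at most $(\sum_{i=1}^nq_i-1)^+$. So the loss relative to (8) is at most $(D-\hat D)^+$. Since $\frac14(\hat D-D)^++(D-\hat D)^+\le6\Delta W$, this proves (7).

Taking expectations with Lemma 8 gives at least $\big(\frac34-\frac32\delta-6\delta^2-12\sqrt\varepsilon/\delta\big)W$. This implies part (a). ∎

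## 6. Lower bounds

### Proof of Theorem 3

Fix any time frames, and give every bidder the public budget 1. Draw the values independently from a distribution on $[1,H]$, specified below. Let $\mu=\mathbb E[1/v]\le1$, and choose units so that the supply is $n\mu$.

The price 1 shows that $F\ge n\mu$. So for large $n$, every realization has $\varepsilon\le\varepsilon_0$.

Giving each bidder $\theta/v_i$, where $\theta=\min\{1,\,n\mu/\sum_j(1/v_j)\}$, shows that $W\ge n\theta$. Also $W\le n$. By the law of large numbers, $\mathbb EW=(1-o(1))n$ as $n\to\infty$ with $H$ fixed.

Consider a truthful mechanism and any one bidder. Let $x(t)$ and $p(t)$ be her expected quantity and payment when her value is $t$, and put $u(t)=tx(t)-p(t)$. Then $u\ge0$ and $p\le1$. The incentive constraints are $u(s)\ge u(t)+(s-t)x(t)$. They imply that $x$ is nondecreasing, and that on an interval of values $u$ is Lipschitz with $u'=x$ almost everywhere.

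**(a) Revenue.** Put $c=1/e$ and $t_0=1/(1-c)$, and take $H>t_0$. Use the distribution on $[t_0,H]$ given by

$$\Pr[v\ge t]=\frac{ct}{t-1}\qquad(t_0\le t\le H).$$

It has density $c/(t-1)^2$ on $[t_0,H)$ and an atom of mass $cH/(H-1)$ at $H$. As $H\to\infty$,

$$\mu=\frac1{t_0}-\int_{t_0}^H\frac{c\,dt}{t(t-1)}=1-c+c\ln c-c\ln\Big(1-\frac1H\Big)\ \longrightarrow\ 1-\frac2e.$$

We have $p(t)-x(t)=(t-1)x(t)-u(t)$. Dividing this by $(t-1)^2$ gives the derivative of $u(t)/(t-1)$ almost everywhere. Hence

$$\begin{aligned}\mathbb E[p(v)-x(v)]&=c\Big[\frac{u(t)}{t-1}\Big]_{t_0}^H+\frac{cH}{H-1}\big((H-1)x(H)-u(H)\big)\\&=c\,p(H)-\frac{c\,u(t_0)}{t_0-1}\ \le\ c.\end{aligned}$$

Sum over the bidders and use the supply constraint. The expected revenue is at most $n(\mu+c)$, and $\mu+c\to1-1/e$ as $H\to\infty$. Choosing first $H$ and then $n$ large makes this less than $(1-1/e+\eta)\,\mathbb EW$. So some realization violates the claimed guarantee.

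**(b) Liquid welfare.** This is a large-market version of the two-bidder argument in [3]. Let $v$ equal $1$ or $H$, each with probability $1/2$. Then $\mu=\frac12+\frac1{2H}$.

Monotonicity gives $x(1)\le\mathbb E\,x(v)$. A bidder's expected liquid welfare is therefore at most $\frac12+\frac12\mathbb E\,x(v)$. Summing over the bidders gives at most

$$\frac n2+\frac{n\mu}2=n\Big(\frac34+\frac1{4H}\Big).$$

Again choose first $H$ and then $n$ large. ∎

### The bound $e$ for arbitrary markets

Correa, Dütting, Fischer and Schewior [15] prove the following. For every $\eta>0$, all large $n$, and every randomized stopping rule, there is a distribution of positive values such that, on $n$ independent draws, the rule obtains at most $(1/e+\eta)\,\mathbb E\max_iv_i$ in expectation.

Take disjoint time frames and $b_i=v_i$. Then the liquid welfare is $\sum_iv_ix_i$, and $W=\max_iv_i$. The rounding in Lemma 6, with $m=1$, turns any online allocation rule into a stopping rule with the same expected value. So no online algorithm has a factor below $e$, and Theorem 2(b) is within a factor of $4/3$ of optimal.
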